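\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\bP}{\mathbf P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gm}{\mathfrak m}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\newcommand{\sz}{\mathsf z}
\newcommand{\eps}{\epsilon}
\newcommand{\wt}{\widetilde}
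\newcommand{\ul}{\underline}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ha}{Ha}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Hilbert-Blumenthal moduli spaces of level $\Gamma_0(\ga)$]
{Irreducible components of the Hilbert-Blumenthal moduli spaces with
$\Gamma_0(\ga)$-level structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the irreducible components of the reduction mod $p$ of the
Hilbert-Blumenthal moduli space of level $\Gamma_0(\ga)$ and find their
generic Newton polygons. The prime $p$ is arbitrary, and $\ga$ is any
ideal dividing a power of $p$. Both the Deligne-Pappas model and the
splitting model are treated.
\end{abstract}

\maketitle

\section{Introduction}

Katz and Mazur \cite[13.4]{KM} showed that the modular curve of level
$\Gamma_0(p^m)$ has $m+1$ irreducible components modulo $p$. For a
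totally real field, the reduction at Iwahori level was studied by
Pappas \cite{Pa} and Stamm \cite{St}, and Stamm found that the ordinary
locus need not be dense. Yu \cite{Yu} then counted the components at
level $\Gamma_0(p)$ for unramified $p$. In this paper we count them for
levels of any depth and at any prime.

Let $F$ be a totally real field of degree $g$, let $p$ be a prime, and
let $n\ge3$ be prime to $p$. For a prime $v\mid p$ of $O_F$, let $O_v$
be the completion, $\varpi_v$ a uniformizer, $e_v$ the ramification
index and $f_v$ the residue degree. Put $d_v=e_vf_v$ and
$q_v=p^{f_v}$. We omit the subscript $v$ when one prime is under
discussion. Let $k=\overline{\mathbb F}_p$, and let $\cO$ be the ring
of integers of a finite extension of $W(k)[1/p]$ containing all
conjugates of $F$. Schemes over $\cO$ are denoted by bold letters, and
their special fibers by the same calligraphic letters. The set of
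irreducible components of $X$ is denoted by $\Pi_0(X)$.

Fix an invertible $O_F$-module $L$ with a notion of positivity, and a
positive $\lambda_0\in L$ with $|L/O_F\lambda_0|$ prime to $pn$. Let
$\bM$ be the Deligne-Pappas moduli space, as in \cite[Section 1]{Yu}.
Its points $\ul A$ are $g$-dimensional abelian schemes $A$ with an
action of $O_F$, an $L$-polarization $L\otimes_{O_F}A\simeq A^t$, and a
symplectic level-$n$ structure. Write $\lambda$ for the polarization
given by $\lambda_0$. The special fiber $\cM$ is irreducible
\cite{Ra,DP}. Put
\[
 \mu:=|\SL_2(O_F/nO_F)|\cdot\Bigl(\frac{-1}{2}\Bigr)^{g}\zeta_F(-1).
\]

Let $\ga=\prod_{v\mid p}v^{m_v}$ with $m_v\ge0$, and choose a totally
positive $\alpha\in\ga$ that generates $\ga$ at $p$. Let $\bN=\bN_\ga$
be the moduli space of pairs $(\ul A,H)$, where
\begin{itemize}
\item $\ul A$ is a point of $\bM$, and
\item $H\subset A[\ga]$ is an $O_F$-stable finite locally free subgroup
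scheme of rank $|O_F/\ga|$, isotropic for the Weil pairing of
$\lambda\alpha$.
\end{itemize}
It is projective over $\bM$, and finite \'etale over $\bM$ in
characteristic zero. Let $\bM_{\Gamma_0(\ga)}\subset\bN$ be the
schematic closure of the part of the generic fiber where $H$ is cyclic,
that is, geometrically isomorphic to $O_F/\ga$. We shall prove that
$\cM_{\Gamma_0(\ga)}$ and $\cN$ have the same underlying space, so
either may be used in counting components.

If $p$ is unramified and $\ga=(p)$, this is the moduli space of
\cite{Yu}. The main theorem there \cite[Theorem 5.6]{Yu} is
\begin{equation}\label{eq:yu}
 |\Pi_0(\cM_{\Gamma_0(p)})|=2^g+(\mu-1)\prod_{v\mid p}\delta_v,
\end{equation}
where $\delta_v$ is $2$ for even $f_v$ and $0$ for odd $f_v$. Our main
result, Theorem~\ref{main}, gives $|\Pi_0(\cM_{\Gamma_0(\ga)})|$ for
all $F$, $p$ and $\ga$. For instance, if $p$ is inert and $g$ is odd,
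then
\[
 |\Pi_0(\cM_{\Gamma_0(p^m)})|
 =\frac12\sum_{i=1}^{m+2}\Bigl(2\cos\frac{i\pi}{m+3}\Bigr)^{2g}.
\]
This equals $m+1$ for $g=1$, and $2^g$ for $m=1$.

Much has been learned about parahoric level since \cite{Yu}. For
unramified $p$, Goren and Kassaei \cite{GK} described the strata at
Iwahori level, and Diamond, Kassaei and Sasaki \cite{DKS} related the
components to quaternionic Shimura varieties. For ramified $p$ and
square-free $\ga$, the strata of the splitting model were studied by
Sasaki \cite{Sa} and Diamond \cite[\S4.1]{Di}. Van Hoften \cite{vH}
determined the components of non-basic strata for a large class of
Shimura varieties of Hodge type with parahoric level. We know of no
earlier count for $F\ne\Q$ when $\ga$ is not square-free. Note that
this already includes $\ga=(p)$ for ramified $p$.

The proof in \cite{Yu} computes the fibers of
$\cM_{\Gamma_0(p)}\to\cM$ over the alpha strata. At deeper level the
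fibers depend on $A[\ga]$, and no longer only on the alpha type. We
instead regard the Dieudonn\'e modules of $A$ and $A/H$ as two periodic
paths in a Bruhat-Tits tree, and stratify by the distances between the
paths. These distances define a diagram of curves on an annulus. The
dual tree of the diagram shows that the stratum is dominated by a tower
of $\bP^1$-bundles over a finite \'etale cover of a Goren-Oort stratum.
Every stratum turns out to have dimension $g$.

Several ideas come from earlier work. Annular diagrams and towers of
$\bP^1$-bundles were used by Tian and Xiao \cite{TX} to construct
cycles on $\cM$. Our strata are close in spirit to the correspondences
that Xiao and Zhu \cite{XZ} obtain from the geometric Satake
equivalence. For irreducibility we follow the plan of \cite{Yu}: we
specialize as in Goren and Oort \cite{GO}, and then apply Chai's
monodromy argument \cite{Ch2}.

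Section~\ref{s:st} states the results. Section~\ref{s:tree} introduces
the trees. Section~\ref{s:irr} finds the components of the covers of
Goren-Oort strata, including the supersingular ones.
Sections~\ref{s:strata}--\ref{s:count} prove the theorems.

\section{Statements and methods}\label{s:st}

\subsection{}
We recall the splitting model of Pappas and Rapoport \cite{PR,Sa,RX}.
The Hodge bundle $\omega_A$ is the sum of bundles $\omega_{A,\sigma}$
of rank $e_v$. Here $v\mid p$, and $\sigma$ runs through the embeddings
into $\cO$ of the maximal unramified subring of $O_v$. Order the
extensions of $\sigma$ to $O_v$, and let
$\varpi_{\sigma,1},\dots,\varpi_{\sigma,e}$ be the resulting images of
$\varpi$. A \emph{filtration} on $A$ is a collection of full flags of
subbundles
\[
 0=\cF^0_\sigma\subset\dots\subset\cF^e_\sigma=\omega_{A,\sigma},
 \qquad
 (\varpi-\varpi_{\sigma,i})\cF^i_\sigma\subset\cF^{i-1}_\sigma.
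\]
Let $\wt\bM\to\bM$ classify filtrations. It is an isomorphism over the
Rapoport locus, where $\omega_A$ is invertible over $O_F$ tensored with
the structure sheaf.

For $(\ul A,H)$ in $\bN$, the polarization $\lambda\alpha$ descends to
a polarization of $A/H$ of degree prime to $p$. Thus $A/H$ is a point
of the Deligne-Pappas space for the module $\ga L$. Let $\wt\bN\to\bN$
classify filtrations $\cF$ on $A$ and $\cF'$ on $A/H$ for which
$\phi:A\to A/H$ is \emph{filtered}, meaning that
$\phi^*\cF'^{\,i}_\sigma\subset\cF^i_\sigma$ for all $\sigma$ and $i$.
The generic fibers of $\wt\bN$ and $\bN$ agree. Let
$\wt\bM_{\Gamma_0(\ga)}\subset\wt\bN$ be the closure of the cyclic part
of the generic fiber. Let $\cN^\circ\subset\cN$ be the open subset
where both $A$ and $A/H$ lie in the Rapoport locus. If $p$ is
unramified, then $\wt\cN=\cN=\cN^\circ$.

\begin{thm}\label{models}\

{\rm (1)} The scheme $\wt\bN$ is a flat local complete intersection
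over $\cO$.

{\rm (2)} The closed immersions $\cM_{\Gamma_0(\ga)}\subset\cN$ and
$\wt\cM_{\Gamma_0(\ga)}\subset\wt\cN$ are bijective. These four schemes
have pure dimension $g$.

{\rm (3)} The subset $\cN^\circ$ is dense in $\cN$.
\end{thm}

It therefore suffices to find $\Pi_0(\cX)$ in the following two cases,
which we treat together. Each case comes with a factorization
$d_v=\eps_vr_v$.
\[
\begin{array}{lll}
 \text{(DP)} & \cX=\cN^\circ, & (\eps_v,r_v)=(e_v,f_v);\\
 \text{(PR)} & \cX=\wt\cN,    & (\eps_v,r_v)=(1,d_v).
\end{array}
\]

\subsection{}\label{ss:diag}
Fix $v$. Let $\langle m\rangle$ be the set of integers $0\le a\le m$
with $a\equiv m\pmod 2$. A triple of non-negative integers is
\emph{admissible} if it has even sum and satisfies the three triangle
inequalities. A \emph{weighting} of level $m$ is a sequence
$w=(a_\nu,c_\nu)_{\nu\in\Z/r\Z}$ such that, for all $\nu$,
\[
 a_\nu\in\langle m\rangle,\qquad
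 (a_\nu,\eps,c_\nu)\ \text{and}\ (c_\nu,\eps,a_{\nu+1})\
 \text{are admissible}.
\]

We attach a diagram to $w$ by the classical construction of normal
curves. Mark the points $\sx_i=(i,1)$ and $\sy_i=(i,0)$, for $i\in\Z$,
on the strip $\mathbb R\times[0,1]$. Triangulate the strip by the
following weighted sides, for $\nu\in\Z$:
\[
\begin{array}{c|cccc}
\text{side}&\sx_{\eps\nu}\sx_{\eps(\nu+1)}&\sy_{\eps\nu}\sy_{\eps(\nu+1)}
 &\sx_{\eps\nu}\sy_{\eps\nu}&\sx_{\eps(\nu+1)}\sy_{\eps\nu}\\ \hline
\text{weight}&\eps&\eps&a_\nu&c_\nu
\end{array}
\]
Inside each side place as many dots as its weight. On the boundary put
one dot between any two consecutive marked points. By admissibility
there is exactly one way to pair the dots of a triangle by disjoint
segments, each joining two different sides. We make the picture
invariant under the translation $\tau$ by $d$.

The segments fit together into \emph{strands}. By Lemma~\ref{tree} each
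strand is of one of three kinds:
\begin{itemize}
\item a \emph{cap}, with both ends on the same boundary line;
\item a \emph{through strand}, joining the two boundary lines;
\item an \emph{infinite strand}, running the whole length of the strip.
\end{itemize}
Let $t(w)$ be the number of $\tau$-orbits of through strands, and let
$\kappa(w)$ be the number of infinite strands. Each boundary line
carries $j(w):=(d-t(w))/2$ orbits of caps.

Write $s(j,d)$ for the slope sequence consisting of $j/d$ and
$(d-j)/d$, each taken $d$ times. Put $\psi_v(0)=1$, and
$\psi_v(\kappa)=q_v^{\kappa}+q_v^{\kappa-1}$ for $\kappa>0$.

\begin{thm}\label{strata}
There is a decomposition $\cX=\coprod_w\cX_w$ into locally closed
subsets, indexed by all tuples $w=(w_v)_{v\mid p}$ of weightings of
levels $m_v$, with the following properties.

{\rm (1)} Each $\cX_w$ is non-empty of pure dimension $g$. At its
maximal points, $A[v^\infty]$ has slope sequence $s(j(w_v),d_v)$.

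{\rm (2)} If $t(w_v)>0$ for some $v$, then $\cX_w$ is irreducible.

{\rm (3)} If $t(w_v)=0$ for all $v$, then $\cX_w$ has
$\mu\prod_v\psi_v(\kappa(w_v))$ irreducible components.
\end{thm}

This determines the number of components with any given generic Newton
polygon. For $\eps=m=1$, a weighting is a cyclic word $(c_\nu)$ in the
letters $0$ and $2$, and $2j(w)$ is the number of changes of letter.
One recovers the numbers $2\binom{d}{2j}$ of
\cite[Theorems 2.12 and 5.7]{Yu}.

\subsection{}
Fix $v$ again. Let $Q$ be the square matrix indexed by
$\langle m\rangle$ with entries
\[
 Q_{ab}=\#\{c\,:\,(a,\eps,c)\text{ and }(b,\eps,c)
 \text{ are admissible}\}.
\]
For $l\in\Z$, let $U_l$ be the number of sequences
$(h_\nu,h'_\nu)_{\nu\in\Z/r\Z}$ such that, for all $\nu$,
\begin{equation}\label{eq:U}
 h_\nu+h'_\nu\in\langle l\rangle,\qquad
 (h_\nu,\eps,h_{\nu+1})\ \text{and}\ (h'_\nu,\eps,h'_{\nu+1})\
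 \text{are admissible}.
\end{equation}
Thus $U_l=0$ for $l<0$. Define
\begin{gather*}
 C_v:=\tr(Q^r),\qquad B_v:=U_m-U_{m-1},\\
 D_v:=\sum_{l=0}^m\psi_v(m-l)\,(U_l-2U_{l-1}+U_{l-2}).
\end{gather*}

\begin{thm}\label{main}
Let $F$, $p$ and $\ga$ be arbitrary. With $(\eps_v,r_v)=(e_v,f_v)$ one
has
\[
 |\Pi_0(\cM_{\Gamma_0(\ga)})|
 =\prod_{v\mid p}C_v-\prod_{v\mid p}B_v+\mu\prod_{v\mid p}D_v .
\]
The last term is the number of supersingular components. The same
statements hold for $\wt\cM_{\Gamma_0(\ga)}$ with
$(\eps_v,r_v)=(1,d_v)$.
\end{thm}

We evaluate the formula in two cases. The first removes the hypothesis
on $p$ from \eqref{eq:yu}.

\begin{cor}\label{levelp}
For every prime $p$,
\[
 |\Pi_0(\cM_{\Gamma_0(p)})|
 =\prod_{v\mid p}\ \sum_{i=0}^{\lfloor e_v/2\rfloor}
 \Bigl(1-\cos\frac{(2i+1)\pi}{e_v+2}\Bigr)^{-f_v}
 +(\mu-1)\prod_{v\mid p}\delta_v,
\]
where
\[
 \delta_v=\begin{cases}
 e_v+1&\text{if $f_v$ is even},\\
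 1&\text{if $f_v$ is odd and $e_v$ is even},\\
 0&\text{if $d_v$ is odd}.
 \end{cases}
\]
\end{cor}

The second covers all levels when $p$ is unramified, and all levels and
all primes for the splitting model. Put
\[
 \Theta_r(m):=\frac12\sum_{i=1}^{m+2}
 \Bigl(2\cos\frac{i\pi}{m+3}\Bigr)^{2r}.
\]

\begin{cor}\label{unram}
Suppose that $\eps_v=1$. Then $C_v=\Theta_r(m)$. If $r$ is odd, then
$U_l=0$ for all $l$. If $r$ is even, then
$U_l=\Theta_{r/2}(l+1)^2-\Theta_r(l+1)$ for $l\ge0$.
\end{cor}

For example, if $g=2$, $p$ is inert and $m\ge1$, then
\[
 |\Pi_0(\cM_{\Gamma_0(p^m)})|
 =m+1+2\mu\,\frac{p^{2m}+p^{2m-2}-2}{p^2-1}.
\]
Yu observed that $p$ itself does not appear in \eqref{eq:yu}
\cite[Remark 5.8]{Yu}. The next statement shows how far this persists.

\begin{cor}\label{dep}
The scheme $\cM_{\Gamma_0(\ga)}$ has supersingular components if and
only if every $d_v$ is even and $\ga\subset(p)$. For fixed $\mu$ and
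$(e_v,f_v,m_v)_v$, the number $|\Pi_0(\cM_{\Gamma_0(\ga)})|$ is a
polynomial in $p$. It is non-constant if and only if every $d_v$ is
even and $\ga\subsetneq(p)$.
\end{cor}

\begin{remark}
As for modular curves, the special fibers are in general not reduced.
We do not compute the multiplicities of their components.
\end{remark}

\section{Dieudonn\'e modules and trees}\label{s:tree}

\subsection{}\label{ss:dieu}
Perfection does not change the topology of a scheme, so we may work
over a perfect $k$-algebra $R$. By Gabber's theorem
\cite[Theorem D]{La}, the category of $p$-divisible groups over $R$ is
anti-equivalent to that of finite projective $W(R)$-modules with the
usual operators $\mathsf F$ and $\mathsf V$.

Let $\ul A\in\wt\cM(R)$, and fix $v$. The contravariant Dieudonn\'e
module of $A[v^\infty]$ decomposes as
$M=\bigoplus_{\nu\in\Z/f\Z}M^\nu$ with
$\mathsf FM^\nu\subset M^{\nu+1}$. The summand $M^0$ is projective of
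rank two over the ring $O_v\otimes_{W(\mathbb F_q)}W(R)$. Put
$N=M^0[1/p]$ and $\Phi=\mathsf F^f$.

A \emph{lattice of index $i$} is a finite projective submodule
$\Lambda$ spanning $N$ with $\wedge^2\Lambda=\varpi^i\wedge^2M^0$. A
\emph{vertex} is a lattice up to powers of $\varpi$. It has a parity,
and for each $i$ of that parity a vertex $x$ has a unique
representative $x^{[i]}$ of index $i$. Two vertices are
\emph{neighbors} if they have representatives
$\varpi\Lambda\subset\Lambda'\subset\Lambda$ with $\Lambda/\Lambda'$
invertible over $R$. Any such submodule $\Lambda'$ of a lattice of
index $i$ is a lattice of index $i+1$. So the neighbors of a vertex are
parametrized by the perfection of the $\bP^1$-bundle
$\bP(\Lambda/\varpi\Lambda)$. If $R$ is an algebraically closed field,
the vertices form the Bruhat-Tits tree $\cT$ of $N$, and $\Phi$ acts
on it.

A \emph{periodic path} is a sequence of vertices $(x_i)_{i\in\Z}$,
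each a neighbor of the next, with $x_{i+d}=\Phi x_i$. The point $\ul A$
gives one as follows. Put $\Lambda_{e\nu}=\mathsf F^\nu M^{-\nu}$. The
map $\mathsf F^\nu\mathsf V^{-1}$ identifies the summand
$\mathsf VM^{-\nu}/pM^{-\nu-1}$ of $\omega_A$ with
$\Lambda_{e\nu}/\Lambda_{e(\nu+1)}$. The filtration therefore refines
these lattices to a chain
\[
 \dots\supset\Lambda_i\supset\Lambda_{i+1}\supset\cdots,\qquad
 \Lambda_{i+d}=\Phi\Lambda_i,
\]
with $\Lambda_i$ of index $i$. Let $x_i$ be the class of $\Lambda_i$.

This construction can be reversed. Moreover, the polarization is the
trace of an alternating form on modules of rank two, so the
self-duality of a lattice depends only on its determinant. We obtain
the following dictionary, in which data are given for all $v\mid p$.
\begin{itemize}
\item[(D1)] A periodic path $x'$ with $x'_0$ even defines a point of
$\wt\cM(R)$. It comes with a $p$-power quasi-isogeny to $\ul A$
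preserving the $O_F$-action, the polarization and the level structure.
\item[(D2)] The points of $\wt\cN(R)$ over $\ul A$ correspond to the
periodic paths $y$, with $y_0$ of the parity of $m$, such that
$y_i^{[i+m]}\subset x_i^{[i]}$ for all $i$. If this inclusion holds for
all $i$ divisible by $e$, we still get a point of $\cN(R)$. That point
depends only on the vertices $x_{e\nu}$ and $y_{e\nu}$.
\end{itemize}
Over an algebraically closed field, an inclusion
$y^{[i+c]}\subset x^{[i]}$ means that $\dist(x,y)\le c$. Such an
inclusion is a closed condition, so in a family distances can only drop
under specialization.

Slopes are read from $\cT$ as follows. If $\Phi$ fixes a vertex, then
$N$ is isoclinic. Suppose that $\Phi$ translates a geodesic line by
$t>0$. The ends of the line split $N$ into two $\Phi$-stable lines. The
valuations of $\Phi$ on them have sum $d$ and difference $t$. So the
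slope sequence is $s((d-t)/2,d)$.

\subsection{}
Let $w$ be a weighting. Let $T_w$ be the graph whose vertices are the
regions into which the strands cut the strip, and whose edges are the
strands. We denote a marked point and its region by the same letter.
Then $(\sx_i)$ and $(\sy_i)$ are paths in $T_w$. A cap cuts off a
bounded part of the strip, which we say lies \emph{under} the cap. The
\emph{core} of $T_w$ consists of the regions under no cap.

\begin{lemma}\label{tree}\

{\rm (1)} Every strand is a cap, a through strand or an infinite
strand. The graph $T_w$ is a tree. The distance in $T_w$ between the
ends of a side is the weight of that side.

{\rm (2)} Write $t,\kappa,j$ for $t(w),\kappa(w),j(w)$. If $t>0$, then
$\kappa=0$ and the core is a line $(\sz_i)_{i\in\Z}$ with
$\tau\sz_i=\sz_{i+t}$. If $t=0$, the core is a segment
$\sz_0,\dots,\sz_\kappa$, fixed pointwise by $\tau$ and contained in
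every geodesic $[\sx_i,\sy_{i'}]$. In both cases $T_w$ is obtained from
the core by attaching $2j$ free $\tau$-orbits of leaves, one orbit
after another.

{\rm (3)} Let $(x_i)$ and $(y_i)$ be paths in a tree $\cT$. Suppose
that, for every side, the two vertices of $\cT$ corresponding to its
ends have distance equal to its weight. Then there is a unique morphism
of graphs $\gamma:T_w\to\cT$ with $\gamma(\sx_i)=x_i$ and
$\gamma(\sy_i)=y_i$ for all $i$.
\end{lemma}

\begin{proof}
(1) The triangles form a single row, and each segment joins two
different sides. So a strand never returns to a triangle that it has
left. Hence it is not a closed curve, and it meets each side at most
once. If a strand had exactly one end, infinitely many of its
translates would cross one side, which is impossible. This leaves the
three kinds listed. Each of them cuts the strip in two, so $T_w$ is a
tree. A side of weight $c$ gives a path with $c$ distinct edges, which
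is a geodesic.

(2) Caps have bounded length, so each region lies under finitely many
of them. It follows that the core is a non-empty subtree, and its edges
are the strands other than caps. A through strand and an infinite
strand would have to meet, so the two kinds do not occur together.
Through strands are ordered from left to right, and $\tau$ shifts them
by $t$. Infinite strands are finite in number and ordered from top to
bottom, so $\tau$ preserves each of them.

Let $t=0$, and let $\sz$ be in the core. The strands separating $\sz$
from $\sx_i$ are upper caps or infinite strands above $\sz$. Those
separating it from $\sy_{i'}$ are lower caps or infinite strands below
$\sz$. These sets are disjoint, so $\sz\in[\sx_i,\sy_{i'}]$.

Finally, each region outside the core lies immediately under a unique
cap, and the caps form $2j$ free orbits. Attach them in order of
nesting, the outermost first.

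(3) Every region meets a side, and $\gamma$ must send the path along a
side to a geodesic. This gives uniqueness. The pieces of a single
triangle form a tripod. The convex hull of the three corresponding
vertices of $\cT$ is a tripod with legs of the same lengths. Identify
the two. The maps for adjacent triangles agree along their common side,
so they glue to $\gamma$.
\end{proof}

\section{Irreducibility and the supersingular contribution}\label{s:irr}

\subsection{}
On the perfection of $\wt\cM$ we have the line bundles
$\cL_{v,i}=\Lambda_{i-1}/\Lambda_i$. They are Frobenius twists of the
graded pieces of the filtration, and $\Phi$ gives
$\cL_{v,i+d}\simeq\cL_{v,i}^{\otimes q}$. Multiplication by $\varpi$
defines maps
\[
 \Ha_{v,i}:\cL_{v,i}\to\cL_{v,i+1}.
\]
The map $\Ha_{v,i}$ vanishes exactly where the path \emph{backtracks}
at $i$, that is, where $x_{i-1}=x_{i+1}$. This locus depends only on
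$i$ modulo $d_v$. Up to Frobenius twists and units, these maps are the
$g$ partial Hasse invariants of Reduzzi and Xiao.

We use the following facts from
\cite[Lemma 2.7, Theorem 2.9 and Section 3]{RX}. They do not depend on
the kind of prime-to-$p$ level, and they are classical for $F=\Q$.
\begin{itemize}
\item The scheme $\wt\bM$ is smooth over $\cO$ of relative dimension
$g$.
\item The $g$ partial Hasse invariants cut out proper smooth divisors
on $\wt\cM$ with simple normal crossings.
\item Some tensor product of powers of the graded pieces is ample
relative to $\cM$.
\end{itemize}
As $\det\omega_A$ is ample on $\cM$, some such product is ample on
$\wt\cM$. For a set $I$ of pairs $(v,i)$ with $i\in\Z/d_v\Z$, let
$S_I\subset\wt\cM$ be the intersection of the corresponding divisors.

\begin{lemma}\label{bottom}
Each $S_I$ is non-empty. Each of its components contains a point where
all $g$ partial Hasse invariants vanish.
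\end{lemma}

\begin{proof}
Let $I\ne\emptyset$, and let $Z$ be a component of $S_I$. Choose
$J\supset I$ maximal with $Z\cap S_J\ne\emptyset$. Then $Z'=Z\cap S_J$
is proper of pure dimension $g-|J|$. We work on its perfection. If
$(v,i)\notin J$, then $\Ha_{v,i}$ is an isomorphism. If $(v,i)\in J$,
then
\[
 \cL_{v,i}\otimes\cL_{v,i+1}\simeq
 \wedge^2(\Lambda_{i-1}/\varpi\Lambda_{i-1}),
\]
which is trivialized by the polarization. Going through one period
gives $\cL_{v,i}^{\otimes q}\simeq\cL_{v,i}^{\pm1}$. So all graded
pieces are torsion on $Z'$, and $Z'$ carries an ample torsion line
bundle. Hence $Z'$ is finite and $|J|=g$.

The scheme $S_\emptyset=\wt\cM$ is irreducible. Indeed, the complement
of the divisors is dense, and it is isomorphic to an open subset of the
Rapoport locus of $\cM$. Moreover $\cM$ has supersingular points
(\cite[Proposition 6]{Ch1}, \cite[Lemma 6.2]{Yu}). A path over such a
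point must backtrack, since otherwise the slopes would be $0$ and $1$.
So one of the divisors is non-empty. By the first paragraph there is a
point where all the invariants vanish, and it lies on every $S_I$.
\end{proof}

\subsection{}\label{ss:Y}
For each $v$ fix integers $j,t,\kappa\ge0$ and $b\in\{0,1\}$, with
$d=t+2j$ and with $\kappa=0$ if $t>0$. Put $|j|=\sum_vj_v$. Let $I$
consist of the pairs $(v,i)$ with
\[
 i\in\{b+1,\,b+3,\,\dots,\,b+2j-1\}.
\]
Denote the universal path on the perfection of $S_I$ by $u$. Then
$u_b=u_{b+2}=\dots=u_{b+2j}$. Put $z_i=u_{b+2j+i}$ for $0\le i\le t$,
so that $z_t=\Phi z_0$. If $t>0$, extend this to an infinite path by
$z_{i+t}=\Phi z_i$.

If $t=0$, then $\varpi^{-d/2}\Phi$ is bijective on $\Lambda_b$. Its
invariants form an \'etale $O_v$-local system $\mathbb V_v$ of rank
two on $S_I$. A free direct summand of rank one of
$\mathbb V_v/\varpi^\kappa$ amounts to a geodesic $z_0,\dots,z_\kappa$
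of $\Phi$-fixed vertices starting at $z_0$. Let $Y\to S_I$ be the
finite \'etale cover classifying such a summand for every $v$ with
$\kappa_v>0$. It is smooth of pure dimension $g-|j|$.

We call $z$ the \emph{core path}. A point of $Y$ gives, for each $v$,
a core path and the $j$ neighbors $u_{b+1},\dots,u_{b+2j-1}$ of $z_0$.
By (D1) these \emph{free neighbors} may be changed arbitrarily without
leaving $Y$.

\begin{prop}\label{Y}\

{\rm (1)} At a geometric generic point of $Y$, no core path backtracks.
In particular, the slope sequence at $v$ is $s(j_v,d_v)$.

{\rm (2)} If all $t_v=0$, then $|\Pi_0(Y)|=\mu\prod_v\psi_v(\kappa_v)$.

{\rm (3)} If some $t_v>0$, then $Y$ is irreducible.
\end{prop}

We first recall two tools. Choose a supersingular point
$\ul A_0\in\cM(k)$. Then $\End^0_F(A_0)$ is the totally definite
quaternion algebra over $F$ whose ramified finite places are the
$v\mid p$ with $d_v$ odd. Let $G'$ be its norm one group, viewed over
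$\Q$. By the theorems of Skolem-Noether and Hasse-Schilling, every
supersingular point has an $F$-linear quasi-isogeny to $A_0$ preserving
$\lambda$. As in \cite[Chapter 6]{RZ}, the set of supersingular points
of $Y$ is therefore
\begin{equation}\label{eq:unif}
 G'(\Q)\backslash\Bigl(\prod_{v\mid p}\mathcal Y_v\times
 G'(\A_f^p)/K^p\Bigr).
\end{equation}
Here $K^p$ is the principal congruence subgroup of level $n$, and
$\mathcal Y_v$ is the set of data $(u,z)$ as above in the tree of $A_0$
at $v$. If $d_v$ is even, the $\Phi$-fixed vertices form the
$(q_v+1)$-regular tree of the factor $\SL_2(F_v)$ of $G'(\Q_p)$. This
group is transitive on the geodesics of given length whose first vertex
has given parity.

Next, fix a prime $\ell$ not dividing $pn$, $\deg\lambda$ or the
discriminant of $F$. Put $G_\ell=\SL_2(F\otimes\Q_\ell)$. We need the
following result of Chai \cite{Ch2}. A proof in our setting, for
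arbitrary $p$, is given in \cite[Lemma 6.5]{Yu}.

\begin{thm}[Chai]\label{chai}
Let $Z\subset\cM$ be a smooth locally closed subscheme stable under the
$\ell$-adic Hecke correspondences. Let $Z^0$ be a component of $Z$
whose generic point is not supersingular. Then the $\ell$-adic
monodromy group of $Z^0$ is open in $\SL_2(O_F\otimes\Z_\ell)$.
\end{thm}

\subsection{Proof of Proposition~\ref{Y}}
(1) Only primes with $t>0$ need attention. For $0<i<t$, the core path
backtracks at $i$ exactly where $\Ha_{v,b+2j+i}$ vanishes. This is a
divisor on $S_I$. It remains to compare $z_{-1}=u_{b-1}$ with
$z_1=u_{b+2j+1}$. We have $(v,b)\notin I$. By Lemma~\ref{bottom} and
the normal crossings property, each component of $S_I$ has a point
where $\Ha_{v,b}$ is the only non-vanishing invariant. There
$u_{b+2j+1}=u_{b+1}\ne u_{b-1}$. Since $z_1\ne z_{-1}$ is an open
condition, it holds at the generic point.

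\smallskip
(2) All points of $Y$ are supersingular. Forgetting the free neighbors
in \eqref{eq:unif} gives a surjection onto a finite set,
\[
 Y(k)\to\Sigma:=G'(\Q)\backslash G'(\A_f)/K^p\textstyle\prod_vK_v .
\]
Here $K_v$ is the stabilizer of a geodesic $z_0,\dots,z_\kappa$. It has
index $\psi_v(\kappa_v)$ in the stabilizer of $z_0$, which is
isomorphic to $\SL_2(O_v)$. Each fiber is the image of the perfection
of $(\bP^1)^{|j|}$, so it is closed and irreducible. Thus
$\Pi_0(Y)=\Sigma$.

The quaternion algebra is now split at all finite places. By the mass
formula (see \cite{Yu2}), the mass of $G'$ at a level isomorphic to
$\SL_2(\widehat O_F)$ is $(-1/2)^g\zeta_F(-1)$. Since $n\ge3$, the
stabilizers in $G'(\Q)$ are trivial at our level. So $|\Sigma|$ is this
mass times the index of our level, which is
$\mu\prod_v\psi_v(\kappa_v)$.

\smallskip
(3) Call a point of $Y$ \emph{special} if all partial Hasse invariants
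vanish at it, and $u_{b+1}=z_1$ for every $v$ with $\kappa_v>0$. Every
component of $Y$ contains a special point. To see this, start from a
point over one given by Lemma~\ref{bottom}. At each $v$ with
$\kappa_v>0$, move all free neighbors to $z_1$; this takes place in a
connected family.

At a special point, $u$ oscillates on one edge. That edge is stable
under $\Phi$, so $\Phi^2$ fixes a vertex and the point is
supersingular. If $d_v$ is odd, then $\Phi$ reverses the edge. An
automorphism of a tree reverses at most one edge, and $u_0$ is even, so
the special element of $\mathcal Y_v$ is unique. If $d_v$ is even, a
special element of $\mathcal Y_v$ amounts to a geodesic of fixed
vertices of length $\max(\kappa_v,1)$ whose first vertex has parity
$b$. Hence $G'(\Q_p)$ is transitive on the special elements of
$\prod_v\mathcal Y_v$. By strong approximation, $G'(\Q)G'(\Q_\ell)$ is
dense in $G'(\A_f)$. It follows from \eqref{eq:unif} that the special
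points form a single $\ell$-adic Hecke orbit.

The $\ell$-adic Hecke correspondences do not change $p$-divisible
groups. So they act on $Y$ by finite \'etale correspondences,
compatibly with the proper map $Y\to\cM$. We have just seen that they
link any two components of $Y$. Hence the images of these components in
$\cM$ all have the same dimension, and each is an irreducible component
of the reduced image $Z$ of $Y$. The smooth locus of $Z$ is Hecke
stable, and by (1) its generic points are not supersingular.
Theorem~\ref{chai} applies to it. A finitely generated field extension
induces a map of absolute Galois groups with open image. So every
component of $Y$ has open $\ell$-adic monodromy.

Let $Y_\infty\to Y$ be the tower of symplectic structures of
$\ell$-power level. We have shown that $\pi_0(Y_\infty)$ is finite. The
group $G_\ell$ acts on $Y_\infty$. It is generated by unipotent
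subgroups, which are divisible, so it acts trivially on
$\pi_0(Y_\infty)$. Therefore all special points lie on one component of
$Y$, and $Y$ is irreducible. \qed

\section{Proof of Theorem~\ref{strata}}\label{s:strata}

\subsection{The strata}
A geometric point of $\cX$ gives two periodic paths $x$ and $y$ for
each $v$. In case (DP) we use the unique filtrations on $A$ and $A/H$.
The Rapoport condition says that
\[
 \dist(x_{\eps\nu},x_{\eps(\nu+1)})
 =\dist(y_{\eps\nu},y_{\eps(\nu+1)})=\eps .
\]
In case (PR) these equalities are trivial. Put
\[
 a_\nu=\dist(x_{\eps\nu},y_{\eps\nu}),\qquad
 c_\nu=\dist(x_{\eps(\nu+1)},y_{\eps\nu}).
\]
The mutual distances of three vertices of a tree form an admissible
triple. By (D2), $(a_\nu,c_\nu)$ is thus a weighting of level $m$. Let
$\cX_w$ be the locus where these weightings are the $w_v$. It is
locally closed by semicontinuity, and $\cX=\coprod_w\cX_w$.

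\subsection{A tower of $\bP^1$-bundles}\label{ss:P}
Fix any tuple $w$. For each $v$ take $j,t,\kappa$ from $w_v$, and
choose $b\equiv\dist(\sx_0,\sz_0)\pmod2$. Let $Y$ be as in
Subsection~\ref{ss:Y}. Over the perfection of $Y$, let $P_w$ classify,
for all $v$, the maps $\gamma$ from the vertices of $T_{w_v}$ to
vertices in $N$ that send neighbors to neighbors and satisfy
\[
 \gamma\tau=\Phi\gamma,\qquad \gamma(\sz_i)=z_i .
\]
To extend such a map over a free orbit of leaves is to choose one
neighbor of a known vertex. By Lemma~\ref{tree}(2), $P_w$ is therefore
a tower of $2|j|$ perfected $\bP^1$-bundles. So it has pure dimension
$g+|j|$. Its irreducible components are disjoint and correspond to
those of $Y$.

\begin{lemma}\label{inj}
At a geometric generic point of $P_w$, each map $\gamma$ is injective.
Hence it preserves distances.
\end{lemma}

\begin{proof}
It suffices to show that distinct edges $E,E'$ with a common vertex
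have distinct images. If both lie in the core, this is
Proposition~\ref{Y}(1). Otherwise we may assume that $E$ is outside the
core and that $E'$ is not attached later than $E$. Then $E$ is attached
at the common vertex. Consider the $\bP^1$-bundle in which $\gamma(E)$
is chosen. If $E'$ is already present, the equality
$\gamma(E)=\gamma(E')$ holds at one point of each fiber. If not, then
$E'=\tau^sE$ for some $s\ne0$, and $\tau^s$ fixes the common vertex.
The equality now says that the chosen line is stable under a
$q^s$-linear bijection. This holds at finitely many points of each
fiber.
\end{proof}

The paths $x_i=\gamma(\sx_i)$ and $y_i=\gamma(\sy_i)$ are periodic, and
$x_0$ is even by the choice of $b$. The vertices $x_{\eps\nu}$ and
$y_{\eps\nu}$ are joined by a path of length
$a_\nu\in\langle m\rangle$. So the inclusion in (D2) holds for all $i$
divisible by $\eps$. Now (D1) and (D2) give a morphism
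\[
 \rho_w:P_w\to\cN\quad\text{in case (DP)},\qquad
 \rho_w:P_w\to\wt\cN\quad\text{in case (PR)}.
\]
The map $\gamma$ never increases distances. So
$P_w^\circ:=\rho_w^{-1}(\cX_w)$ is open, by Lemma~\ref{tree}(1) and
semicontinuity. It is dense by Lemma~\ref{inj}.

\subsection{The fibers}
Let $\xi\in\cX_w(k)$, with paths $x$ and $y$. Lemma~\ref{tree}(3) gives
a unique $\gamma:T_{w_v}\to\cT$ inducing these paths. By uniqueness,
$\gamma\tau=\Phi\gamma$. If $t=0$, the core lies on the geodesic
$[\sx_0,\sy_0]$, where $\gamma$ is injective. So $z_i=\gamma(\sz_i)$ is
a core path in all cases.

Choose any $j$ neighbors of $z_0$, for each $v$. Together with $z$ they
form a periodic path $u$ with $u_0$ even. By (D1) we get a point of
$Y$, and $\gamma$ gives a point of $P_w$ over it that maps to $\xi$.
Every point of $\rho_w^{-1}(\xi)$ arises in this way. Different choices
give different points, because points of $\cM$ have no non-trivial
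automorphisms. So the fiber is a bijective image of the perfection of
$(\bP^1)^{|j|}$.

Thus $P_w^\circ\to\cX_w$ is surjective, with connected fibers of
dimension $|j|$. The images of the components of $P_w^\circ$ are
therefore disjoint irreducible constructible sets of dimension $g$.
Their closures are distinct, since two dense constructible subsets of
an irreducible variety meet. Hence $\cX_w$ has pure dimension $g$, and
$\Pi_0(\cX_w)\simeq\Pi_0(Y)$. As slopes are isogeny invariants,
Theorem~\ref{strata} follows from Proposition~\ref{Y}. \qed

\section{Proof of Theorem~\ref{models}}\label{s:models}

\subsection{}
We prove flatness by the standard method of comparing the number of
equations with the dimension of the special fiber. Let
$\xi\in\wt\cN(k)$. For each $v$ it gives a filtered isogeny
$\phi:X\to X'$ of principally polarized $p$-divisible $O_v$-modules,
which we normalize by $\phi^*\lambda'=\lambda\varpi^m$.

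Each of $X$ and $X'$, with its polarization and filtration, has a
formally smooth deformation space of relative dimension $d$
\cite[Theorem 2.9 and its proof]{RX}. Let $(R,\gm)$ be the deformation
ring of the pair. It is a power series ring over $\cO$ in $2d$
variables. By rigidity, the locus where $\phi$ lifts to a filtered
isogeny is defined by an ideal $J$ \cite[Proposition 2.9]{RZ}, and the
lift is compatible with $O_v$ and the polarizations. The Serre-Tate
theorem gives
\begin{equation}\label{eq:ST}
 \widehat\cO_{\wt\bN,\xi}\simeq
 \widehat{\bigotimes}_{v\mid p}R_v/J_v .
\end{equation}

\begin{lemma}\label{eqs}
Let $J'$ be an ideal with $J\subset J'\subset\gm$. The image of $J$ in
$J'/\gm J'$ has dimension at most $d$. It has dimension at most $d-1$
if $\phi=\varpi\phi'$ for an isogeny $\phi'$ that lifts to a filtered
isogeny over $R/J'$.
\end{lemma}

\begin{proof}
Put $R_1=R/(\gm J'+\gm^s)$ and $I=J'R_1$. For large $s$ we have
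$I=J'/\gm J'$, by the Artin-Rees lemma. Give the square-zero ideal $I$
trivial divided powers. Let $\cH$ and $\cH'$ be the de Rham
realizations of the two universal deformations over $R_1$. As $\phi$
lifts to $R_1/I$, it induces an $O_v$-linear map
$\phi^*:\cH'\to\cH$. By Grothendieck-Messing theory, $\phi$ lifts to a
filtered isogeny modulo an ideal $I_1\subset I$ as soon as the $d$
conditions
\[
 \phi^*\cF'^{\,i}_\sigma\subset\cF^i_\sigma\qquad(1\le i\le e)
\]
hold modulo $I_1$.

Impose them in order of increasing $i$. Once the condition for $i-1$
holds, $\phi^*$ maps the line $\cF'^{\,i}_\sigma/\cF'^{\,i-1}_\sigma$
into the kernel of $\varpi-\varpi_{\sigma,i}$ on
$\cH_\sigma/\cF^{i-1}_\sigma$. This kernel is free of rank two,
compatibly with base change, and it has
$\cF^i_\sigma/\cF^{i-1}_\sigma$ as a direct summand (see
\cite[Section 2]{RX} and \cite[\S2.3]{Di}). So the condition for $i$ is
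the vanishing of one element of $I$. These $d$ elements span an ideal
containing $JR_1$. This proves the first assertion.

In the second situation, $\phi'^*$ maps $\cF'^{\,1}_\sigma$ into
$I\cdot(\cH_\sigma/\cF^1_\sigma)$. On $\cF'^{\,1}_\sigma$ the element
$\varpi$ acts as $\varpi_{\sigma,1}\in\gm$, and $\gm I=0$. So the
condition for $\phi$ with $i=1$ holds automatically.
\end{proof}

\subsection{Proof of (1)}
Take $J'=J$ in Lemma~\ref{eqs}. Then $J_v$ has $d_v$ generators, so
$(R_v/J_v)\otimes_\cO k$ has dimension at least $d_v$. By
Theorem~\ref{strata} and \eqref{eq:ST}, these dimensions add up to
$g$. So each equals $d_v$. The generators of $J_v$ and a uniformizer of
$\cO$ therefore form a regular sequence. Thus $R_v/J_v$ is a flat
complete intersection over $\cO$, and (1) follows. \qed

\subsection{Proof of (2)}
The scheme $\wt\bN$ is flat with smooth generic fiber, so it is
reduced. By excellence the ring \eqref{eq:ST} is reduced, and so are
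its subrings $R_v/J_v$.

Fix $v$. We show that $\phi$ has a filtered lift, over the ring of
integers $\cO'$ of a finite extension, whose kernel is generically
cyclic. Filtered lifts exist by flatness. If the kernel of a lift is
not generically cyclic, then it contains $X[\varpi]$. That lift is then
$\varpi$ times an isogeny, which is filtered because $\cO'$ is
torsion-free. So if $\phi':=\varpi^{-1}\phi$ is not a filtered isogeny,
any lift will do.

Suppose that $\phi'$ is a filtered isogeny. Then $m\ge2$, and $\phi'$
comes from a point of $\wt\bN_{\ga v^{-2}}$. Let $J'\supset J$ be its
ideal in $R$. All non-cyclic lifts factor through $R/J'$. By the proof
of (1), $J'$ has height $d$, so $\dim J'/\gm J'\ge d$. The second part
of Lemma~\ref{eqs} gives $J\ne J'$. The ring $R/J$ is flat and reduced,
and $(R/J)[1/p]$ is Jacobson. So some maximal ideal of $(R/J)[1/p]$
does not contain $J'$. It gives the required lift.

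Choosing such a lift for every $v$, we see that $\xi$ lies on
$\wt\bM_{\Gamma_0(\ga)}$.

Next, $\wt\cN\to\cN$ is surjective. Given a $k$-point of $\cN$, choose
any full flag of $k[\varpi]$-submodules of $\omega_{A/H,\sigma}$. Its
image under $\phi^*$ is a full flag of $\phi^*\omega_{A/H,\sigma}$,
possibly with repetitions. Extend that to a full flag of submodules of
$\omega_{A,\sigma}$. Then $\phi$ is filtered. It follows that every
$k$-point of $\cN$ lies on $\bM_{\Gamma_0(\ga)}$.

Both closures are flat over $\cO$, with generic fiber of pure dimension
$g$. So their special fibers have pure dimension $g$. \qed

\subsection{Proof of (3)}
Consider the towers $P_w$ of case (PR). Their images cover $\wt\cN$,
and hence $\cN$.

Suppose first that, for every $v$, neither of the paths $(\sx_i)$ and
$(\sy_i)$ in $T_{w_v}$ backtracks at an index $i$ with $e_v\nmid i$. By
Lemma~\ref{inj}, the generic points of $P_w$ then map into $\cN^\circ$.

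Otherwise we have, say, $\sx_{i-1}=\sx_{i+1}$ in $T_{w_v}$ with
$e_v\nmid i$. Then $\sx_i$ is a leaf under a cap, and its region
contains no other marked point. We can move $\gamma(\sx_i)$ in a
$\bP^1$, together with its translates. By (D2) this does not change the
image in $\cN$, and neither does moving the $|j|$ free neighbors. So
the fibers of $P_w\to\cN$ have dimension greater than $|j|$ at every
point, and the image has dimension less than $g$.

Since $\cN$ has pure dimension $g$, all its maximal points lie in
$\cN^\circ$. \qed

\section{Proof of Theorem~\ref{main} and its corollaries}\label{s:count}

\begin{lemma}\label{count}
The number of weightings of level $m$ with $t=0$ and with $\kappa$
infinite strands is $U_l-2U_{l-1}+U_{l-2}$, where $l=m-\kappa$.
\end{lemma}

\begin{proof}
Let $\beta_l$ be the number of weightings of level $l$ with
$t=\kappa=0$. Deleting an infinite strand lowers every $a_\nu$ and
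$c_\nu$ by one. Conversely, if $t=0$, then a core region meets every
interior side, and we can draw a new infinite strand in it. So the
number in question is $\beta_{m-\kappa}$.

By Lemma~\ref{tree}(2), $\tau$ has $\kappa+1$ fixed vertices in $T_w$
if $t=0$, and none if $t>0$. We claim that $U_m$ is the number of pairs
$(w,\sz)$ with $w$ of level $m$ and $\sz$ a fixed vertex.

Given such a pair, put $h_\nu=\dist(\sz,\sx_{\eps\nu})$ and
$h'_\nu=\dist(\sz,\sy_{\eps\nu})$. Lemma~\ref{tree}(2) gives
\begin{equation}\label{eq:h}
 a_\nu=h_\nu+h'_\nu,\qquad c_\nu=h_{\nu+1}+h'_\nu .
\end{equation}
So $(h,h')$ satisfies \eqref{eq:U} with $l=m$, and it determines
$(w,\sz)$.

Conversely, given $(h,h')$, the equations \eqref{eq:h} define a
weighting $w$. Let $\sz^{(\nu)}$ be the vertex of
$[\sx_{\eps\nu},\sy_{\eps\nu}]$ at distance $h'_\nu$ from
$\sy_{\eps\nu}$. The geodesics from $\sy_{\eps\nu}$ to $\sx_{\eps\nu}$
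and to $\sx_{\eps(\nu+1)}$ share their first
$(a_\nu+c_\nu-\eps)/2\ge h'_\nu$ edges. So $\sz^{(\nu)}$ lies on the
second of them, at distance $h_{\nu+1}$ from $\sx_{\eps(\nu+1)}$. The
geodesics from $\sx_{\eps(\nu+1)}$ to $\sy_{\eps\nu}$ and to
$\sy_{\eps(\nu+1)}$ share their first
$(c_\nu+a_{\nu+1}-\eps)/2\ge h_{\nu+1}$ edges. So
$\sz^{(\nu)}=\sz^{(\nu+1)}$, and this vertex is fixed by $\tau$. The
claim follows.

Hence $U_m=\sum_{\kappa\ge0}(\kappa+1)\beta_{m-\kappa}$ for all $m$.
Taking second differences proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
At $v$ there are $\tr(Q^r)=C_v$ weightings of level $m$. By
Lemma~\ref{count}, those with $t=0$ are $B_v$ in number, and the sum of
$\psi_v(\kappa)$ over them is $D_v$. Now apply Theorems~\ref{models}
and~\ref{strata}. \qed

\subsection{Proof of Corollaries~\ref{levelp} and~\ref{dep}}
Here $(\eps,r)=(e,f)$. The conditions \eqref{eq:U} give
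\[
 2e\le(h_\nu+h_{\nu+1})+(h'_\nu+h'_{\nu+1})\le2l .
\]
So $U_l=0$ for $l<e$. For $l=e$ the conditions become
$h_{\nu+1}=h'_\nu=e-h_\nu$ with $0\le h_\nu\le e$. Hence
$U_e=\delta_v$.

If $d$ is odd, then $t$ is odd, so $D_v=0$. If $m<e$, then $D_v=0$ as
well. If $d$ is even and $m\ge e$, then $D_v$ is a combination of the
$\psi_v(\kappa)$, for $\kappa\le m-e$, with non-negative coefficients.
The coefficient of $\psi_v(m-e)$ is $\delta_v>0$. This proves
Corollary~\ref{dep}.

Let $m=e$. Then $B_v=D_v=\delta_v$ and $Q_{ab}=\min(a,b)+1$. Taking
second differences in $a$ shows that $Q^{-1}$ is the operator
\[
 (\eta_a)_{a\in\langle e\rangle}\mapsto
 \bigl(\eta_a-\tfrac12(\eta_{a-2}+\eta_{a+2})\bigr)_a ,
\]
with the conventions $\eta_{e+2}=\eta_e$, $\eta_{-1}=0$ and
$\eta_{-2}=-\eta_0$. Let $\theta=(2i+1)\pi/(e+2)$ with
$0\le i\le\lfloor e/2\rfloor$. The vector $\eta_a=\sin((a+1)\theta/2)$
respects these conventions and has eigenvalue $1-\cos\theta$. These
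$\lfloor e/2\rfloor+1$ eigenvalues are distinct, so they are all the
eigenvalues of $Q^{-1}$. Corollary~\ref{levelp} follows. \qed

\subsection{Proof of Corollary~\ref{unram}}
Let $E_m$ be the adjacency matrix of the path graph on
$\{0,\dots,m+1\}$. Its eigenvalues are $2\cos(i\pi/(m+3))$ for
$1\le i\le m+2$. For $\eps=1$, a weighting is a closed walk of length
$2r$ on this graph that starts at a vertex of the parity of $m$.
Shifting a closed walk by one step exchanges the two parities. So
$C_v=\frac12\tr E_m^{2r}=\Theta_r(m)$.

The conditions \eqref{eq:U} say that $(h_\nu)$ and $(l+2-h'_\nu)$ are
closed walks of length $r$ on $\{0,\dots,l+2\}$, of equal parity, with
the first strictly below the second. There are none if $r$ is odd. Let
$r$ be even. By the reflection principle, the number of such pairs with
given starting points is the corresponding principal $2\times2$ minor
of $E_{l+1}^r$. This matrix has one block for each parity. Each block
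has trace $\Theta_{r/2}(l+1)$, and its square has trace
$\Theta_r(l+1)$. Summing the principal minors of both blocks gives
$U_l=\Theta_{r/2}(l+1)^2-\Theta_r(l+1)$. \qed

\begin{thebibliography}{99}

\bibitem{Ch1} C.-L.~Chai, Every ordinary symplectic isogeny class in
positive characteristic is dense in the moduli. \emph{Invent. Math.}
\textbf{121} (1995), 439--479.

\bibitem{Ch2} C.-L.~Chai, Monodromy of Hecke-invariant subvarieties.
\emph{Pure Appl. Math. Q.} \textbf{1} (2005), 291--303.

\bibitem{DP} P.~Deligne and G.~Pappas, Singularit\'es des espaces de
modules de Hilbert, en les caract\'eristiques divisant le discriminant.
\emph{Compositio Math.} \textbf{90} (1994), 59--79.

\bibitem{Di} F.~Diamond, Kodaira-Spencer isomorphisms and degeneracy
maps on Iwahori-level Hilbert modular varieties: the saving trace.
arXiv:2111.10160.

\bibitem{DKS} F.~Diamond, P.~Kassaei and S.~Sasaki, A mod $p$
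Jacquet-Langlands relation and Serre filtration via the geometry of
Hilbert modular varieties: splicing and dicing. arXiv:2001.00530.

\bibitem{GK} E.~Z.~Goren and P.~Kassaei, Canonical subgroups over
Hilbert modular varieties. arXiv:0905.2383.

\bibitem{GO} E.~Z.~Goren and F.~Oort, Stratifications of Hilbert
modular varieties. \emph{J. Algebraic Geom.} \textbf{9} (2000),
111--154.

\bibitem{vH} P.~van Hoften, Mod $p$ points on Shimura varieties of
parahoric level, with an appendix by R.~Zhou. arXiv:2010.10496.

\bibitem{KM} N.~M.~Katz and B.~Mazur, \emph{Arithmetic moduli of
elliptic curves}. Ann. of Math. Stud. 108, Princeton Univ. Press, 1985.

\bibitem{La} E.~Lau, Smoothness of the truncated display functor.
\emph{J. Amer. Math. Soc.} \textbf{26} (2013), 129--165.

\bibitem{Pa} G.~Pappas, Arithmetic models for Hilbert modular
varieties. \emph{Compositio Math.} \textbf{98} (1995), 43--76.

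\bibitem{PR} G.~Pappas and M.~Rapoport, Local models in the ramified
case II. Splitting models. \emph{Duke Math. J.} \textbf{127} (2005),
193--250.

\bibitem{Ra} M.~Rapoport, Compactifications de l'espace de modules de
Hilbert-Blumenthal. \emph{Compositio Math.} \textbf{36} (1978),
255--335.

\bibitem{RZ} M.~Rapoport and Th.~Zink, \emph{Period spaces for
$p$-divisible groups}. Ann. of Math. Stud. 141, Princeton Univ. Press,
1996.

\bibitem{RX} D.~A.~Reduzzi and L.~Xiao, Partial Hasse invariants on
splitting models of Hilbert modular varieties. arXiv:1405.6349.

\bibitem{Sa} S.~Sasaki, Integral models of Hilbert modular varieties in
the ramified case, deformations of modular Galois representations, and
weight one forms. \emph{Invent. Math.} \textbf{215} (2019), 171--264.

\bibitem{St} H.~Stamm, On the reduction of the
Hilbert-Blumenthal-moduli scheme with $\Gamma_0(p)$-level structure.
\emph{Forum Math.} \textbf{9} (1997), 405--455.

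\bibitem{TX} Y.~Tian and L.~Xiao, Tate cycles on some quaternionic
Shimura varieties mod $p$. arXiv:1410.2321.

\bibitem{XZ} L.~Xiao and X.~Zhu, Cycles on Shimura varieties via
geometric Satake. arXiv:1707.05700.

\bibitem{Yu2} C.-F.~Yu, On the mass formula of supersingular abelian
varieties with real multiplications. \emph{J. Aust. Math. Soc.}
\textbf{78} (2005), 373--392.

\bibitem{Yu} C.-F.~Yu, Irreducibility of the Hilbert-Blumenthal moduli
spaces with parahoric level structure. \emph{J. Reine Angew. Math.}
\textbf{635} (2009), 187--211. Numbering as in the arXiv version of
July 2008.

\end{thebibliography}

\end{document}
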